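\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,bm}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\newcommand{\R}{{\mathbb R}}
\newcommand{\diver}{\operatorname{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short existence proof for Maxwell--Stefan--Fourier systems]
{A short existence proof for Maxwell--Stefan--Fourier systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A short proof is given of the theorem of Helmer and J\"ungel on global weak
solutions to the Maxwell--Stefan--Fourier equations with Soret and Dufour
effects. A small multiple of the squared temperature is added to the entropy.
The variable conjugate to the energy then ranges over the whole real line, and
one test function yields all a priori bounds. As a consequence, solutions can
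be constructed by a Galerkin method and Peano's theorem, without time
discretization, higher-order regularization, or a fixed-point argument. The
method also applies to degenerate diffusion matrices.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

In a heat conducting mixture, temperature gradients drive mass fluxes (Soret
effect), and gradients of the chemical potentials drive an energy flux (Dufour
effect). Helmer and J\"ungel \cite{HeJu21} constructed global weak solutions to
a Maxwell--Stefan model containing both couplings. Their proof rests on two a
priori estimates, and much of the work goes into an approximation that
preserves both. In this paper, we merge the two estimates into one, which makes
the approximation elementary.

\subsection{Model equations}

The unknowns are the partial mass densities $\bm\rho=(\rho_1,\ldots,\rho_n)$
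and the temperature $\theta$. With the total density $\rho=\sum_{i=1}^n\rho_i$
and the potentials $q_i=\log(\rho_i/\theta)$, the equations in
$\Omega\subset\R^3$ read
\begin{align}
  & \pa_t\rho_i+\diver J_i=r_i, \quad
  J_i=-\sum_{j=1}^n M_{ij}\na q_j-M_i\na\frac1\theta, \quad i=1,\ldots,n,
  \label{1.eq1} \\
  & \pa_t(\rho\theta)+\diver J_e=0, \quad
  J_e=-\kappa(\theta)\na\theta-\sum_{j=1}^n M_j\na q_j, \label{1.eq2}
\end{align}
where $M_{ij}$ and $M_i$ are functions of $(\bm\rho,\theta)$. Denoting the
outer normal by $\nu$, we require that
\begin{align}
  & J_i\cdot\nu=0, \quad J_e\cdot\nu=\lambda(\theta-\theta_0)
  \quad\mbox{on }\pa\Omega,\ t>0, \label{1.bc} \\
  & \rho_i(0)=\rho_i^0, \quad (\rho_i\theta)(0)=\rho_i^0\theta^0
  \quad\mbox{in }\Omega. \label{1.ic}
\end{align}
The reaction rates $r_i$ add up to zero, and
\begin{equation}\label{1.M1}
  \sum_{i=1}^n M_{ij}=0\quad\mbox{for }j=1,\ldots,n, \qquad \sum_{i=1}^n M_i=0.
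\end{equation}
Hence the total density does not change in time. From now on, $\rho$ stands for
the given function $\sum_{i=1}^n\rho_i^0(x)$. The diffusion matrix
$M=(M_{ij})$ satisfies, for some $c_M>0$ and all $\bm\xi\in\R^n$, one of the
conditions
\begin{align}
  \bm\xi\cdot M\bm\xi &\ge c_M|\Pi\bm\xi|^2, \label{1.M2} \\
  \bm\xi\cdot M\bm\xi &\ge c_M\sum_{i=1}^n\rho_i(\Pi\bm\xi)_i^2, \label{1.M3}
\end{align}
where $(\Pi\bm\xi)_i=\xi_i-\frac1n\sum_{j=1}^n\xi_j$. In both cases, the rows
of $M$ add up to zero as well, even if $M$ is not symmetric. Indeed, let
$\bm 1=(1,\ldots,1)$. The matrix $M+M^\top$ is positive semidefinite and
$\bm 1\cdot M\bm 1=0$, so $M\bm 1=(M+M^\top)\bm 1=0$.

\subsection*{Notation}

Bold letters denote vectors in $\R^n$, on which $\log$ acts componentwise. We
write $\Omega_T=\Omega\times(0,T)$. The constants $c$, $C>0$ never depend on
the approximation parameter $N$.

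\subsection{Mathematical ideas}

The two estimates of \cite{HeJu21} come from two test functions. Testing
\eqref{1.eq1}--\eqref{1.eq2} with $(\Pi\bm q,-1/\theta)$ gives the entropy
inequality, in which the Soret and Dufour terms cancel. Testing \eqref{1.eq2}
with $\theta$ gives the integrability of the heat flux. A Galerkin space cannot
be expected to contain both $-1/\theta$ and $\theta$. Moreover, neither
function is a convenient unknown, since each is subject to a sign constraint.

Both obstacles disappear if we take as unknowns
$$
  \bm p=\Pi\bm q, \qquad w=\delta\theta-\frac1\theta,
$$
where $\delta>0$ is small but \emph{fixed}. These are the entropy variables of
the density
$$
  \rho\eta=\sum_{i=1}^n\rho_i\log\frac{\rho_i}{\rho}-\rho\log\theta
  +\frac\delta2\rho\theta^2 .
$$
The map $\theta\mapsto w$ is a bijection from $(0,\infty)$ onto $\R$. Thus,
every polynomial $(\bm p,w)$ defines positive densities and a positive
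temperature, and it is an admissible test function in its own Galerkin
equation. This test function controls the gradients of $\bm p$ and of
$g=\log\theta+\theta^2/2$, which is all that is needed to pass to the limit.

In this way, we dispense with the implicit Euler scheme, the fourth-order and
$4$-Laplace regularizations, the linearized problem, the Leray--Schauder
theorem, the separate temperature estimate, and the discrete Aubin--Lions lemma
used in \cite{HeJu21}. Apart from textbook facts on Lebesgue and Sobolev
spaces, we rely only on the theorems of Peano, Weierstrass, and
Arzel\`a--Ascoli.

\subsection{State of the art}

Global weak solutions to the isothermal Maxwell--Stefan equations were obtained
by J\"ungel and Stelzer \cite{JuSt13}. The principle that entropy variables
enforce positivity and boundedness of the densities was developed into a
general method in \cite{Jue15}, and we use it here. The two estimates that we
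combine, including the cancellation of the cross terms, are due to
\cite{HeJu21}. Georgiadis and J\"ungel \cite{GeJu24} analyzed a related model
with a symmetric Onsager matrix, using the approximation of \cite{HeJu21}. The
recent work \cite{Geo26} on degenerate heat conductivities takes the existence
theorem of \cite{GeJu24} as its starting point. We do not know of an earlier
proof of the results of \cite{HeJu21} that avoids this approximation.

The other ingredients of our proof also have precedents. Galerkin methods for
systems with a monotone nonlinearity under the time derivative appear in Alt
and Luckhaus \cite{AlLu83}. For cross-diffusion systems in entropy variables,
see Egger \cite{Egg19} and Braukhoff, Perugia, and Stocker \cite{BPS22}; the
existence result of the latter paper needs a bounded state space and therefore
does not cover the temperature. Mucha, Pokorn\'y, and Zatorska \cite{MPZ13}
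added a small time derivative of the entropy variables to a Galerkin scheme for
mixtures, as we do. Our compactness argument is the one used by Hopf
\cite{Hop51} for the Navier--Stokes equations. Finally, functions like
$\delta\theta-1/\theta$ occur in the heat flux laws of Penrose--Fife models
\cite{CoLa98}. Our contribution is the observation that, with the fluxes left
unchanged, such a function makes \eqref{1.eq1}--\eqref{1.eq2} coercive when it
is taken as the unknown.

\subsection{Main results}

Our hypotheses are the following.
\begin{itemize}
\item[(H1)] \emph{Domain:} $\Omega\subset\R^3$ is a bounded Lipschitz domain.
\item[(H2)] \emph{Data:} $\theta_0>0$ and $\lambda\ge0$ are constants,
$\theta^0\in L^\infty(\Omega)$ with $\inf_\Omega\theta^0>0$, and
$\rho_i^0\in H^1(\Omega)$ with $0<\rho_*\le\rho_i^0\le\rho^*$ for some
constants $\rho_*$, $\rho^*$.
\item[(H3)] \emph{Diffusion coefficients:} On the set
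$D=[0,n\rho^*]^n\times(0,\infty)$, the functions $M_{ij}$ and $m_i:=M_i/\theta$
are continuous and bounded, and \eqref{1.M1} holds.
\item[(H4)] \emph{Heat conductivity:} $\kappa$ is continuous, and
$0<c_\kappa\le\kappa(\theta)/(1+\theta^2)\le C_\kappa$ for $\theta>0$.
\item[(H5)] \emph{Reaction rates:} $\bm r=\bm r(\Pi\bm q,\theta)$ is
continuous, $\sum_{i=1}^n r_i=0$, and there are $c_r$, $C_r>0$ such that for
$\bm q\in\R^n$ and $\theta>0$,
$$
  \bm r(\Pi\bm q,\theta)\cdot\bm q\le-c_r|\Pi\bm q|^2, \qquad
  |\bm r(\Pi\bm q,\theta)|\le C_r(1+|\Pi\bm q|).
$$
\end{itemize}
They are implied by the hypotheses of \cite{HeJu21}; see Remark \ref{rem.comp}
for a comparison.

\begin{theorem}[Existence]\label{thm.ex}
Assume (H1)--(H5), let \eqref{1.M2} hold on $D$, and let $T>0$. Then there are
functions $\rho_i$, $\theta$, positive a.e.\ in $\Omega_T$, such that
$\sum_{i=1}^n\rho_i=\rho$ and, with $v_i=\log(\rho_i/\rho_n)$,
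\begin{align}
  & \rho_i\in L^\infty(\Omega_T)\cap L^2(0,T;H^1(\Omega))\cap
  H^1(0,T;H^1(\Omega)'), \label{1.rho} \\
  & v_i,\ (\Pi\bm q)_i\in L^2(0,T;H^1(\Omega)), \label{1.v} \\
  & \theta,\ \theta^2,\ \log\theta\in L^2(0,T;H^1(\Omega)), \quad
  \rho\theta\in W^{1,4/3}(0,T;W^{1,12/5}(\Omega)'). \label{1.theta}
\end{align}
They solve \eqref{1.eq1}--\eqref{1.ic} in the following sense. For all
$\phi_1,\ldots,\phi_n\in L^2(0,T;H^1(\Omega))$ and
$\phi_0\in L^4(0,T;W^{1,12/5}(\Omega))$,
\begin{align}
  & \int_0^T\langle\pa_t\rho_i,\phi_i\rangle dt
  +\int_{\Omega_T}\bigg(\sum_{j=1}^{n-1}M_{ij}\na v_j
  -\frac{M_i}{\theta}\na\log\theta\bigg)\cdot\na\phi_i\,dxdt
  =\int_{\Omega_T}r_i\phi_i\,dxdt, \label{1.weak1} \\
  & \int_0^T\langle\pa_t(\rho\theta),\phi_0\rangle dt
  +\int_{\Omega_T}\bigg(\kappa(\theta)\na\theta
  +\sum_{j=1}^{n-1}M_j\na v_j\bigg)\cdot\na\phi_0\,dxdt \label{1.weak2} \\
  &\qquad=\lambda\int_0^T\int_{\pa\Omega}(\theta_0-\theta)\phi_0\,dsdt.
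  \nonumber
\end{align}
As $t\to0$, we have $\rho_i(t)\to\rho_i^0$ strongly and
$(\rho_i\theta)(t)\rightharpoonup\rho_i^0\theta^0$ weakly in $L^2(\Omega)$.
\end{theorem}

A variant of the proof gives the second result of \cite{HeJu21}.

\begin{theorem}[Existence, degenerate case]\label{thm.ex2}
Assume (H1)--(H4), and let $\bm r=0$ and $T>0$. Suppose that \eqref{1.M3} and
$|M_{ij}|+|M_j|\le C\rho_j$ hold on $D$. Then there are functions $\rho_i\ge0$,
$\theta>0$ that satisfy \eqref{1.rho}, \eqref{1.theta}, the initial conditions
as in Theorem \ref{thm.ex}, and \eqref{1.weak1}--\eqref{1.weak2}, where the two
sums over $j$ are replaced by
$$
  \sum_{j=1}^n\frac{M_{ij}}{\rho_j}\na\rho_j \quad\mbox{and}\quad
  \sum_{j=1}^n\frac{M_j}{\rho_j}\na\rho_j,
$$
the $j$th term being zero on $\{\rho_j=0\}$. Furthermore,
$\theta\in H^1(0,T;W^{1,16}(\Omega)')$.
\end{theorem}

\begin{remark}[Comparison with \cite{HeJu21}]\label{rem.comp}\rm
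Our classes of test functions contain those of \cite{HeJu21}, and the initial
data are attained in a stronger sense. Two further differences need an
explanation.

(i) In \cite{HeJu21}, the rates $r_i$ are assumed to be bounded. Then
$|\bm r\cdot\bm q|=|\bm r\cdot\Pi\bm q|\le C|\Pi\bm q|$, which contradicts the
first inequality in (H5) for large $|\Pi\bm q|$, unless $n=1$. We allow linear
growth so that the theorem has content for every $n$. An example is
$\bm r=-\Pi\bm q$.

(ii) The time regularity of the temperature is stated in \cite{HeJu21} as
$\theta\in W^{1,16/15}(0,T;W^{1,16}(\Omega)')$. The quantity that is estimated
there, and that enters \eqref{1.weak2}, is $\pa_t(\rho\theta)$. For this
quantity, \eqref{1.theta} is the stronger statement. The result of
\cite{GeJu24} is formulated for $\rho\theta$ too. A pointwise lower bound for
$\rho$ does not suffice to remove the factor $\rho$ in a dual norm. We remove
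it in Theorem \ref{thm.ex2}, and in Theorem \ref{thm.ex} if
$\rho\in W^{1,12/5}(\Omega)$ or if the $M_i$ are bounded (Remark
\ref{rem.time}). Since $M_1=0$ for $n=1$, this covers \cite[Theorem 1]{HeJu21}
also when it is read literally. In the other cases admitted by our weaker
hypothesis (H5), we claim time regularity only for $\rho\theta$.
\qed
\end{remark}

Section \ref{sec.var} introduces the variables and contains the key inequality.
The proof of Theorem \ref{thm.ex} is given in Section \ref{sec.ex}, and the
modifications for Theorem \ref{thm.ex2} follow in Section \ref{sec.degen}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Entropy variables}\label{sec.var}

Choose $\mu>0$ such that $\sum_{i=1}^n m_i^2\le\mu^2$ on $D$, and fix
$\delta=\min\{1,c_Mc_\kappa/\mu^2\}$. For $z=(\bm p,w)\in\R^{n+1}$, we define
the mass fractions $y_i$ and the temperature $\theta>0$ by
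$$
  y_i=\frac{e^{p_i}}{\sum_{j=1}^n e^{p_j}}, \qquad
  \delta\theta-\frac1\theta=w,
$$
and we set
$$
  u(z)=(\bm y,\theta), \qquad
  \eta(z)=\sum_{i=1}^n y_i\log y_i-\log\theta+\frac\delta2\theta^2, \qquad
  g=\log\theta+\frac{\theta^2}{2}.
$$
All these functions are smooth on $\R^{n+1}$.

\begin{lemma}\label{lem.var}
The following properties hold.
\begin{itemize}
\item[\rm(i)] The Jacobian $u'(z)$ is positive semidefinite, and
$\pa_t\eta(z)=z\cdot\pa_tu(z)$ along every $C^1$ curve $z(t)$.
\item[\rm(ii)] $\eta(z)\ge c(\theta^2+|g|)-C$.
\item[\rm(iii)] $\bm y$ is a Lipschitz function of $\bm p$, and $\theta$,
$\theta^2$, $\log\theta$ are smooth Lipschitz functions of $g\in\R$.
\item[\rm(iv)] $\Pi\log\bm y=\Pi\bm p$ and $|\log y_i|\le2|\bm p|+\log n$.
\end{itemize}
\end{lemma}

\begin{proof}
The matrix $\pa y_i/\pa p_j=y_i\delta_{ij}-y_iy_j$ is bounded, its quadratic
form $\sum_iy_i\xi_i^2-(\sum_iy_i\xi_i)^2$ is a variance, and $d\theta/dw>0$.
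Since $\log y_i-p_i$ does not depend on $i$ and $\sum_i\pa_ty_i=0$, we have
$\pa_t\eta=\bm p\cdot\pa_t\bm y+w\pa_t\theta$. This proves (i) and the first
part of (iii). The rest of (iii) follows from
$d\theta/dg=\theta/(1+\theta^2)$. For (ii), note that $y_i\log y_i\ge-1$ and
$\delta\theta^2/4-\log\theta\ge|\log\theta|-C$. Finally, (iv) follows from
$\log y_i=p_i-\log\sum_je^{p_j}$.
\end{proof}

Now let $z$ be a function on $\Omega$ with $\bm p$, $g\in H^1(\Omega)$. We set
$\rho_i=\rho y_i$ and evaluate all coefficients at $(\bm\rho,\theta)\in D$.
Since $q_j-p_j$ does not depend on $j$ and $\sum_jM_{ij}=\sum_jM_j=0$, we may
replace $\bm q$ by $\bm p$ in \eqref{1.eq1}--\eqref{1.eq2}. Together with
$\na\log\theta=\na g/(1+\theta^2)$, this gives
\begin{equation}\label{2.flux}
\begin{aligned}
  J_i &= -\sum_{j=1}^nM_{ij}\na p_j+\frac{m_i}{1+\theta^2}\na g, \\
  J_e &= -\theta G, \quad\mbox{where }
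  G=\frac{\kappa(\theta)}{1+\theta^2}\na g+\sum_{j=1}^nm_j\na p_j.
\end{aligned}
\end{equation}
By (H3)--(H4), $J_i$ and $G$ are linear combinations of $\na p_j$ and $\na g$
whose coefficients are bounded and continuous on $D$.

\begin{lemma}[Coercivity]\label{lem.coer}
If \eqref{1.M2} holds and $\Pi\bm p=\bm p$, then
$$
  -\sum_{i=1}^nJ_i\cdot\na p_i-J_e\cdot\na w
  \ge\frac{c_M}{2}|\na\bm p|^2+\frac{\delta c_\kappa}{2}|\na g|^2
$$
for every smooth function $z=(\bm p,w)$.
\end{lemma}

\begin{proof}
We have $\theta\na w=\frac{1+\delta\theta^2}{1+\theta^2}\na g$, and this
fraction is at least $\delta$. By \eqref{2.flux}, the left-hand side equals
\begin{align*}
  \sum_{i,j=1}^n & M_{ij}\na p_i\cdot\na p_j
  +\frac{\kappa(\theta)}{1+\theta^2}\,\frac{1+\delta\theta^2}{1+\theta^2}
  |\na g|^2
  +\frac{\delta\theta^2}{1+\theta^2}\sum_{j=1}^nm_j\na p_j\cdot\na g \\
  &\ge c_M|\na\bm p|^2+\delta c_\kappa|\na g|^2-\delta\mu|\na\bm p||\na g|.
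\end{align*}
By Young's inequality and $\delta\mu^2\le c_Mc_\kappa$, the last product is at
most $\frac{c_M}{2}|\na\bm p|^2+\frac{\delta c_\kappa}{2}|\na g|^2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.ex}}\label{sec.ex}

We equip $H=L^2(\Omega;\R^{n+1})$ with the inner product
$(f,\phi)_\rho=\int_\Omega\rho f\cdot\phi\,dx$. By (H2), its norm is equivalent
to the usual one. For $\phi=(\phi_1,\ldots,\phi_n,\phi_0)$, let
$$
  B(z;\phi)=\sum_{i=1}^n\int_\Omega\big(J_i\cdot\na\phi_i
  +r_i(\Pi\bm p,\theta)\phi_i\big)dx+\int_\Omega J_e\cdot\na\phi_0\,dx
  +\lambda\int_{\pa\Omega}(\theta_0-\theta)\phi_0\,ds,
$$
with the fluxes \eqref{2.flux}. We have to solve
$\frac{d}{dt}(u(z),\phi)_\rho=B(z;\phi)$ with the initial value
$z^0=(\Pi\log\bm\rho^0,\delta\theta^0-1/\theta^0)$. This function is bounded by
(H2), and $u(z^0)=(\bm\rho^0/\rho,\theta^0)$.

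\medskip
{\em Step 1: Galerkin approximation.}
By mollification and the Weierstrass theorem, there are polynomials
$z_N^0=(\bm p_N^0,w_N^0)$ that are uniformly bounded in $\Omega$ and converge
a.e.\ to $z^0$. Applying $\Pi$, we may assume that $\Pi\bm p_N^0=\bm p_N^0$.
Let $V_N\subset H$ be the space of polynomials of degree at most $d_N$, where
$d_1<d_2<\cdots$ are chosen such that $z_N^0\in V_N$. We seek
$z_N(t)=(\bm p_N,w_N)(t)\in V_N$ with $z_N(0)=z_N^0$ and
\begin{equation}\label{3.gal}
  \frac{d}{dt}\Big(u(z_N)+\frac{z_N}{N},\phi\Big)_\rho=B(z_N;\phi)
  \quad\mbox{for all }\phi\in V_N.
\end{equation}
Write $z_N=\sum_k\alpha_ke_k$ in an orthonormal basis of $V_N$. Then
\eqref{3.gal} becomes $(A(\alpha)+I/N)\alpha'=b(\alpha)$, where
$A_{k\ell}=(u'(z_N)e_\ell,e_k)_\rho$ and $b_k=B(z_N;e_k)$ are continuous in
$\alpha$ by dominated convergence. By Lemma \ref{lem.var}(i), $A$ is positive
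semidefinite, so $A+I/N$ is invertible. Peano's theorem provides a $C^1$
solution, which can be continued as long as it stays bounded. Quantities
computed from $z_N$ will carry the index $N$.

Take $\phi=(\psi,\ldots,\psi,0)$ in \eqref{3.gal}. Since $\sum_iJ_i=0$,
$\sum_ir_i=0$, and $\sum_iy_i=1$, the integral
$\int_\Omega\rho\psi\sum_ip_{N,i}\,dx$ keeps its initial value zero. This holds
for all polynomials $\psi$ of degree at most $d_N$, and hence
$\Pi\bm p_N=\bm p_N$.

\medskip
{\em Step 2: uniform estimates.}
We take $\phi=z_N(t)$ in \eqref{3.gal}, after carrying out the time derivative.
The boundary integrand is bounded from above, since
$$
  (\theta_0-\theta)w=\delta\theta(\theta_0-\theta)+1-\frac{\theta_0}{\theta}
  \le\frac{\theta_0^2}{4}+1.
$$
Therefore, Lemma \ref{lem.var}(i), Lemma \ref{lem.coer}, and (H5) give
\begin{equation}\label{3.ei}
  \frac{d}{dt}\int_\Omega\rho\bigg(\eta(z_N)+\frac{|z_N|^2}{2N}\bigg)dx
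  +\int_\Omega\bigg(\frac{c_M}{2}|\na\bm p_N|^2
  +\frac{\delta c_\kappa}{2}|\na g_N|^2+c_r|\bm p_N|^2\bigg)dx\le C.
\end{equation}
At $t=0$, the first integral is bounded uniformly in $N$. Since $\eta$ is
bounded from below, $z_N$ stays bounded in $V_N$ on bounded time intervals and
thus exists on $[0,T]$. By Lemma \ref{lem.var}(ii),
\begin{equation}\label{3.est1}
  \sup_{0\le t\le T}\big(N^{-1/2}\|z_N\|_{L^2(\Omega)}
  +\|\theta_N\|_{L^2(\Omega)}+\|g_N\|_{L^1(\Omega)}\big)\le C.
\end{equation}
In particular, $z_N/N\to0$ in $L^\infty(0,T;H)$. It follows from \eqref{3.ei},
the Poincar\'e--Wirtinger inequality for $g_N$, and Lemma \ref{lem.var}(iii)
that
\begin{equation}\label{3.est2}
  \bm p_N,\ g_N,\mbox{ and }u_N=(\bm y_N,\theta_N)
  \mbox{ are bounded in }L^2(0,T;H^1(\Omega)).
\end{equation}
Consequently, $J_{N,i}$, $G_N$, and $\bm r_N$ are bounded in $L^2(\Omega_T)$,
and $J_{N,e}=-\theta_NG_N$ is bounded in $L^2(0,T;L^1(\Omega))$. Together with
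the trace theorem, this shows that $B(z_N;\phi)$ is bounded in $L^2(0,T)$ for
each fixed polynomial $\phi$.

\medskip
{\em Step 3: compactness.}
Let $P_K$ be the orthogonal projection of $H$ onto $V_K$. For fixed $K$,
equation \eqref{3.gal} and Step 2 show that $P_K(u_N+z_N/N)$, $N\ge K$, is
bounded in $H^1(0,T;V_K)$. As $V_K$ has finite dimension and $z_N/N\to0$, the
Arzel\`a--Ascoli theorem implies that $(P_Ku_N)_N$ is relatively compact in
$L^2(0,T;H)$.

The contractions $P_K$ converge to the identity pointwise on $H$, hence
uniformly on compact sets. By Rellich's theorem, they do so on the unit ball of
$H^1(\Omega;\R^{n+1})$. Thus, by \eqref{3.est2},
$$
  \sup_N\|u_N-P_Ku_N\|_{L^2(0,T;H)}\to0\quad\mbox{as }K\to\infty.
$$
Therefore $(u_N)$ is totally bounded in $L^2(0,T;H)$. Along a subsequence,
$$
  (\bm y_N,\theta_N)\to(\bm y,\theta)
  \quad\mbox{strongly in }L^2(\Omega_T)\mbox{ and a.e.}
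$$

\medskip
{\em Step 4: limit $N\to\infty$.}
By \eqref{3.est2} and Lemma \ref{lem.var}(iii)--(iv), $\log\theta_N$ and
$\log\bm y_N$ are bounded in $L^2(\Omega_T)$. Fatou's lemma then shows that
$\theta>0$ and $y_i>0$ a.e. Hence,
$$
  \bm p_N=\Pi\log\bm y_N\to\bm p:=\Pi\log\bm y, \qquad
  g_N\to g:=\log\theta+\frac{\theta^2}{2}\qquad\mbox{a.e.},
$$
and $(\bm y,\theta)=u(z)$ for $z=(\bm p,\delta\theta-1/\theta)$.

A bounded sequence in $L^2$ that converges a.e.\ converges weakly to the same
limit. So $\bm p_N$, $g_N$, $\theta_N$ converge to $\bm p$, $g$, $\theta$
weakly in $L^2(0,T;H^1(\Omega))$, and
$\bm r_N\rightharpoonup\bm r(\bm p,\theta)$ weakly in $L^2(\Omega_T)$. The
traces of $\theta_N$ converge weakly as well. The coefficients of $J_{N,i}$ and
$G_N$ in \eqref{2.flux} are uniformly bounded and converge a.e., and $\theta_N$
converges strongly in $L^2(\Omega_T)$. We conclude that
$$
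  J_{N,i}\rightharpoonup J_i,\quad G_N\rightharpoonup G
  \quad\mbox{weakly in }L^2(\Omega_T), \qquad
  \theta_NG_N\rightharpoonup\theta G\quad\mbox{weakly in }L^1(\Omega_T).
$$
Let $\phi$ be a polynomial, and let $\chi\in C^1([0,T])$ with $\chi(T)=0$. We
multiply \eqref{3.gal} by $\chi$, integrate by parts in time, and let
$N\to\infty$:
\begin{equation}\label{3.lim}
  -\int_0^T(u(z),\phi)_\rho\,\chi'\,dt-(u(z^0),\phi)_\rho\,\chi(0)
  =\int_0^TB(z;\phi)\chi\,dt.
\end{equation}

\medskip
{\em Step 5: regularity and initial data.}
Set $\rho_i=\rho y_i$. Since $\rho\in H^1(\Omega)\cap L^\infty(\Omega)$ and
$0<y_i\le1$, we have $\rho_i\in L^\infty(\Omega_T)\cap L^2(0,T;H^1(\Omega))$.
The identities $\Pi\bm q=\bm p$ and $v_i=p_i-p_n$ give \eqref{1.v}, and Lemma
\ref{lem.var}(iii) gives $\theta$, $\theta^2$,
$\log\theta\in L^2(0,T;H^1(\Omega))$. Applying the embedding
$H^1(\Omega)\hookrightarrow L^6(\Omega)$ to $\theta^2$, we obtain
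$\theta\in L^4(0,T;L^{12}(\Omega))$. By H\"older's inequality,
$$
  J_e=-\theta G\in L^{4/3}(0,T;L^{12/7}(\Omega)),
  \quad\mbox{while}\quad J_i,\ r_i\in L^2(\Omega_T).
$$
Thus $B(z;\cdot)$ acts on $\phi_1,\ldots,\phi_n$ through elements of
$L^2(0,T;H^1(\Omega)')$ and on $\phi_0$ through an element of
$L^{4/3}(0,T;W^{1,12/5}(\Omega)')$. By (H1), polynomials are dense in
$H^1(\Omega)$ and in $W^{1,12/5}(\Omega)$. Hence \eqref{3.lim} says that these
elements are $\pa_t\rho_i$ and $\pa_t(\rho\theta)$, and that
$\rho_i(0)=\rho_i^0$ and $(\rho\theta)(0)=\rho\theta^0$. This completes
\eqref{1.rho} and \eqref{1.theta}. It also proves
\eqref{1.weak1}--\eqref{1.weak2}, since $\sum_jM_{ij}=\sum_jM_j=0$ allows us to
replace $p_j$ by $v_j$ in \eqref{2.flux}.

Finally, \eqref{1.rho} implies that $\rho_i\in C^0([0,T];L^2(\Omega))$. The
function $\rho\theta$ is continuous in time with values in
$W^{1,12/5}(\Omega)'$ and bounded in $L^2(\Omega)$ by \eqref{3.est1}, so it is
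weakly continuous in $L^2(\Omega)$. Since $y_i$ is bounded and strongly
continuous in $L^2(\Omega)$, the product $\rho_i\theta=y_i\,\rho\theta$ is
weakly continuous in $L^2(\Omega)$, with initial value $\rho_i^0\theta^0$.
Theorem \ref{thm.ex} is proved.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem \ref{thm.ex2}}\label{sec.degen}

Now the $M_j$ themselves are bounded, and we can afford a higher power of the
temperature. We redefine
\begin{equation}\label{4.var}
  w=\delta\theta^3-\frac1\theta, \qquad
  \eta=\sum_{i=1}^ny_i\log y_i-\log\theta+\frac\delta4\theta^4, \qquad
  g=\log\theta+\theta^3.
\end{equation}
Lemma \ref{lem.var} holds with the same proof, where now
$d\theta/dg=\theta/(1+3\theta^3)$. The fluxes become
\begin{equation}\label{4.flux}
  J_i=-\sum_{j=1}^nM_{ij}\na p_j+\frac{m_i}{1+3\theta^3}\na g, \qquad
  J_e=-\frac{\theta\kappa(\theta)}{1+3\theta^3}\na g-\sum_{j=1}^nM_j\na p_j,
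\end{equation}
and all coefficients, including those of $J_e$, are bounded.

Set $a=(\sum_i\rho_i|\na p_i|^2)^{1/2}$. Since $|M_j|\le C\rho_j$, there is
$\mu>0$ such that $|\sum_jM_j\na p_j|\le\mu a$. We fix
$\delta=\min\{1,c_Mc_\kappa/(4\mu^2)\}$. Observe that
$3\theta^2|\na\theta|\le|\na g|$ and, by the Cauchy--Schwarz inequality,
$|\na g|^2\le4(3\theta^4+\theta^{-2})|\na\theta|^2$. If $\Pi\bm p=\bm p$, then
\eqref{1.M3} and (H4) yield the following substitute for Lemma \ref{lem.coer}:
\begin{align}
  -&\sum_{i=1}^nJ_i\cdot\na p_i-J_e\cdot\na w \label{4.coer} \\
  &=\sum_{i,j=1}^nM_{ij}\na p_i\cdot\na p_j
  +\kappa(\theta)(3\delta\theta^2+\theta^{-2})|\na\theta|^2
  +3\delta\theta^2\sum_{j=1}^nM_j\na p_j\cdot\na\theta \nonumber \\
  &\ge c_Ma^2+\frac{\delta c_\kappa}{4}|\na g|^2-\delta\mu a|\na g|
  \ge\frac{c_M}{2}a^2+\frac{\delta c_\kappa}{8}|\na g|^2. \nonumber
\end{align}
Steps 1 and 2 therefore give Galerkin solutions on $[0,T]$ that satisfy
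\eqref{3.est1}. Moreover, $g_N$ and $\theta_N$ are bounded in
$L^2(0,T;H^1(\Omega))$, and $a_N$ is bounded in $L^2(\Omega_T)$. The bound for
$\bm p_N$ is lost. Instead, it follows from
$\na y_i=y_i(\na p_i-\sum_jy_j\na p_j)$ that
$$
  4\sum_{i=1}^n|\na\sqrt{y_i}|^2
  =\sum_{i=1}^ny_i|\na p_i|^2-\bigg|\sum_{i=1}^ny_i\na p_i\bigg|^2
  \le\frac{a^2}{\rho}.
$$
As $\sqrt\rho\in H^1(\Omega)\cap L^\infty(\Omega)$, both $\bm y_N$ and
$\sqrt{\rho_{N,i}}=\sqrt\rho\sqrt{y_{N,i}}$ are bounded in
$L^2(0,T;H^1(\Omega))$.

Since $p_j-\log\rho_j$ does not depend on $j$, we can write
\begin{equation}\label{4.sqrt}
  \sum_{j=1}^nM_{ij}\na p_j
  =\sum_{j=1}^n\frac{2M_{ij}}{\sqrt{\rho_j}}\na\sqrt{\rho_j}, \qquad
  \sum_{j=1}^nM_j\na p_j
  =\sum_{j=1}^n\frac{2M_j}{\sqrt{\rho_j}}\na\sqrt{\rho_j}.
\end{equation}
These quotients are bounded by $C\sqrt{\rho_j}$. Extended by zero to
$\rho_j=0$, they are bounded and continuous on $D$. Thus $J_i$ and $J_e$ are
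linear combinations of $\na\sqrt{\rho_j}$ and $\na g$ with bounded continuous
coefficients. In particular, $J_{N,i}$ and $J_{N,e}$ are bounded in
$L^2(\Omega_T)$, and Step 3 applies without change.

As in Step 4, the limit temperature is positive a.e., and $g_N$, $\theta_N$,
$\sqrt{\rho_{N,j}}$ converge to $g$, $\theta$, $\sqrt{\rho_j}$ weakly in
$L^2(0,T;H^1(\Omega))$. Hence all fluxes converge weakly in $L^2(\Omega_T)$. We
obtain \eqref{3.lim} with $(\bm y,\theta)$ in place of $u(z)$ and with the
fluxes expressed through the right-hand sides of \eqref{4.sqrt}. These are the
sums in Theorem \ref{thm.ex2}, because
$\na\rho_j=2\sqrt{\rho_j}\na\sqrt{\rho_j}$. Step 5, without the assertions on
$\bm p$ and $v_i$, now yields \eqref{1.rho}, \eqref{1.theta}, the weak
formulation, and the initial conditions.

Since $J_e\in L^2(\Omega_T)$, we even have
$\rho\theta\in H^1(0,T;H^1(\Omega)')$. The map $\phi\mapsto\phi/\rho$ is
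bounded from $W^{1,16}(\Omega)\hookrightarrow L^\infty(\Omega)$ to
$H^1(\Omega)$, and its adjoint takes $\rho\theta$ to $\theta$. Therefore
$\theta\in H^1(0,T;W^{1,16}(\Omega)')$.
\qed

\begin{remark}\label{rem.time}\rm
In Theorem \ref{thm.ex}, we also obtain
$\theta\in W^{1,4/3}(0,T;W^{1,16}(\Omega)')$ in the two cases named in Remark
\ref{rem.comp}. If $\rho\in W^{1,12/5}(\Omega)$, then $\phi\mapsto\phi/\rho$ is
bounded from $W^{1,16}(\Omega)$ to $W^{1,12/5}(\Omega)$, and the claim follows
from \eqref{1.theta}. If the $M_j$ are bounded, we carry out Section
\ref{sec.ex} in the variables \eqref{4.var}. By \eqref{1.M2}, inequality
\eqref{4.coer} holds with $a=|\na\bm p|$ and replaces Lemma \ref{lem.coer}. By
\eqref{4.flux}, $J_{N,e}$ is bounded and converges weakly in $L^2(\Omega_T)$,
just like $J_{N,i}$. The last paragraph of the preceding proof then applies.
\qed
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

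\end{document}
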